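# Higgs boson decays to quarkonia: the resummed two-loop direct amplitude and a gluonic mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the direct amplitude for $H\to V\gamma$, $V=J/\psi,\Upsilon(1S)$, with both the two-loop QCD correction and the resummation of logarithms of $m_H^2/m_V^2$. The two have so far been treated separately. We prove that, under one monotonicity assumption, the resummed amplitude lies between explicit bounds fixed by two low-scale numbers. These are the tensor decay constant and the known two-loop amplitude continued to a spacelike point. The bounds differ by less than 3%. The estimated total QCD uncertainty is 4% for the $J/\psi$, compared with 13% in the resummed one-loop calculation. We also compute in closed form a further order-$\alpha_s^2$ mechanism, $H\to g^*g^*\to V\gamma$ through the top-quark loop. It is not power suppressed relative to the direct amplitude, but its leading logarithms nearly cancel.

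## I. INTRODUCTION

The charm Yukawa coupling remains poorly known. Bodwin, Petriello, Stoynev and Velasco [1] showed that $H\to J/\psi\,\gamma$ is sensitive to its size and sign through interference. Through order $\alpha_s^2$, we consider three mechanisms for producing a $Q\bar Q$ vector state:

- *direct production*, proportional to the $H\bar QQ$ coupling [2];
- *indirect production*, $H\to\gamma\gamma^*$ with $\gamma^*\to V$ [1];
- *gluonic production*, in which a top loop emits two gluons that create the $Q\bar Q$ pair and the photon. We have not found this contribution in earlier work.

Any extracted coupling is inversely proportional to the calculated direct amplitude, whose theory has developed along two lines.

The first line resums collinear logarithms [3,4]. It has reached next-to-leading-logarithmic (NLL) accuracy [5,6], with relativistic corrections of order $v^2$ [7] and $v^4$ [8], where $v$ is the heavy-quark velocity. Its matching is at one loop, and the $J/\psi$ amplitude of Ref. [6] has a 13% uncertainty.

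The second line starts from the numerical two-loop calculation of Jia, Mo and Zhang [9] in nonrelativistic QCD (NRQCD). Later work improved the choice of scales and schemes [10,11]. These results are at leading order in $v$ and leave the collinear logarithms unsummed.

A conventional combination would require the two-loop light-cone distribution amplitude (LCDA), which the result of Ref. [9] does not isolate. We avoid this requirement. The two-loop result fixes one integral of the LCDA at a low scale, and a concavity argument shows that this integral nearly determines the resummed amplitude.

Section II contains the calculations and numerical results. Section III gives the consequences for the LHC, and Sec. IV concludes.

## II. CALCULATION AND NUMERICAL RESULTS

Extending the notation of Ref. [6], we write

$$\Gamma(H\to V\gamma)=|\alpha_V-\kappa_Q\beta_V-\kappa_t\beta_V^t|^2\times10^{-10}\ {\rm GeV}.\tag{1}$$

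The three terms are the indirect, direct and gluonic amplitudes. The Yukawa rescalings $\kappa_Q$ and $\kappa_t$ equal one in the Standard Model (SM). We use $a=\alpha_s/\pi$, $\bar x=1-x$ and $\xi=2x-1$. The quark pole mass is $m$, and the $\overline{\rm MS}$ mass is $\bar m(\mu)$.

### A. Direct-production amplitude

At leading power in $m_V^2/m_H^2$, the direct amplitude is [5,12]

$$\beta_V\times10^{-5}\,{\rm GeV}^{1/2}=|e_Q|f_V\left(\frac{2\sqrt2\,\alpha G_F}{m_H}\right)^{1/2}\mathcal F(-m_H^2-i0),\tag{2}$$

$$\mathcal F(Q^2)=N(\mu)\langle T\rangle,\qquad N(\mu)=\bar m(\mu)\frac{f_V^\perp(\mu)}{f_V},\tag{3}$$

$$T=\frac1{4x\bar x}\left\{1+\frac a3\left[2\ln(x\bar x)\ln\frac{Q^2}{\mu^2}+\ln^2x+\ln^2\bar x-3\right]\right\}.\tag{4}$$

Here $f_V$ and $f_V^\perp$ are the vector and tensor decay constants, and $\alpha=1/137.036$. Brackets denote the average over the normalized transverse LCDA $\phi(x,\mu)$. At lowest order $\mathcal F=m$.

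The symbol $\mathcal F$ always denotes the leading-power function. It can therefore be evaluated at a low spacelike point $Q=\mu_0\approx m_V$ without introducing power corrections. Brackets below refer to the LCDA at $\mu_0$.

**Evolution.** Expand $\phi(x,\mu_0)=6x\bar x\sum_n\lambda_nC_n^{3/2}(\xi)$, with $n$ even and $\lambda_0=1$. Let $H_k$ be the harmonic numbers. At $\mu=Q$ the moments of $T$ are $\frac32[1+\frac a3(4H_{n+1}^2-3)]$ [5]. One-loop evolution multiplies $\lambda_n$ by $e^{-2\sigma(H_{n+1}-1)}$, where

$$\sigma=\frac{2C_F}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(Q)},\qquad\beta_0=11-\tfrac23n_f,$$

and $\sigma$ is additive across flavor thresholds. With $a=a(Q)$, it follows that

$$\mathcal F(Q^2)=N(Q)\left[1+\frac a3\left(1-4\partial_\sigma+\partial_\sigma^2\right)\right]\mathcal I(\sigma),\qquad
\mathcal I=\frac32\sum_n\lambda_ne^{-2\sigma(H_{n+1}-1)}.\tag{5}$$

The two-loop evolution matrix (Appendix B of Ref. [6]) has little effect on $\mathcal I$. Including mixing into higher moments, it changes the coefficients of $\lambda_{0,2,4,6}$ by $-(0.1,0.5,0.9,1.3)\%$ for the $J/\psi$, and by about half as much for the $\Upsilon$. We reproduce these changes to about 0.2% by adding 0.003 to $\sigma$ (0.002 for the $\Upsilon$) and lowering $N(Q)$ by 0.1% for the $J/\psi$. Their net effect on the amplitude is below 0.2%.

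The series in Eq. (5) can be put in closed form. Let $u=x^\sigma+\bar x^\sigma-1$. Use $C_n^{3/2}=P'_{n+1}$, integrate by parts, and insert

$$\int_0^1x^{\sigma-1}P_l(\xi)\,dx=\frac1\sigma\prod_{j=1}^l\frac{\sigma-j}{\sigma+j}.$$

For even $n$ this gives

$$\int_0^1u\,C_n^{3/2}\,dx=g_n(\sigma)\equiv\prod_{j=1}^{n+1}\frac{j-\sigma}{j+\sigma}.\tag{6}$$

Now $e^{-2\sigma H_{n+1}}=g_ne^{\Delta_n}$, where

$$\Delta_n=2\sum_{j=1}^{n+1}\left[\operatorname{artanh}\frac\sigma j-\frac\sigma j\right].$$

For all $n\ge4$ and $|\sigma|\le0.31$, one has $|\Delta_n-\Delta_2|<0.027|\sigma|^3<10^{-3}$. We neglect this difference and keep the terms $n=0,2$ exactly:

$$\mathcal I=\frac32+e^{2\sigma+\Delta_2}\left[\left\langle\frac u{4x\bar x}\right\rangle-\frac32g_0\right].\tag{7}$$

No summation of a divergent series [6] is needed.

**Two-loop input.** Let $\Lambda=\ln(Q^2/m^2)$ and $a_m=a(m)$. At leading power and NRQCD scale $m$, the short-distance coefficient has the form

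$$1+a_m(c_1\Lambda+c_0)+a_m^2(d_2\Lambda^2+d_1\Lambda+d_0).\tag{8}$$

The one-loop coefficients are [3,12]

$$c_1=-C_F\ln2,\qquad c_0=\tfrac13\left(4\ln2+2\ln^22-7-\tfrac23\pi^2\right)=-3.2821.$$

To find $d_2$, put $\phi=\delta(x-\frac12)$ and use $N(Q)\propto e^{-2\sigma}$. Equation (6) then gives the leading logarithms as $2^{1-\sigma}-1+O(\sigma^3)$, with $2\sigma=(C_F/b)\ln(1+ba_m\Lambda)$ and $b=\beta_0/4$. For $n_l$ light flavors and $n_f=n_l+1$,

$$d_2=\tfrac14C_F^2\ln^22-\tfrac12bc_1=1.4073-0.0770\,n_l.$$

Reference [9] expands in $a(m_H/2)$, so its two-loop coefficient is

$$f^{(2)}=b\ln\frac{m_H^2}{4m^2}\,(c_1\Lambda+c_0)+d_2\Lambda^2+d_1\Lambda+d_0,\qquad\Lambda=\ln\frac{m_H^2}{m^2}-i\pi.\tag{9}$$

Its value for $m=1.5$ GeV and $m_H=125.2$ GeV is

$$f^{(2)}=-(179.954+18.204i)+(11.242+0.276i)\,n_l.$$

The constants $d_1$ and $d_0$ are real. The imaginary part therefore fixes $d_1$, and the real part then fixes $d_0$:

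$$d_1=-1.294+0.126\,n_l,\qquad d_0=-43.87+1.147\,n_l.\tag{10}$$

The bottom-quark result provides a test. For $m=4.7$ GeV, Eqs. (9) and (10) predict $-(130.68+15.14i)+(7.48+0.28i)n_l$. Reference [9] finds $-(130.16+14.84i)+(7.47+0.27i)n_l$. The difference has the size expected of power corrections, and we assign an error of $\pm1$ to $d_0$.

As in Refs. [5,6,10], we normalize to $f_V$. This means dividing Eq. (8) by the vector-current coefficient [13]

$$1-\tfrac83a_m+(-44.551+0.407n_l)a_m^2.$$

The NRQCD matrix element cancels, as does most of $d_0$.

At order $v^2$ we use three known relations [5–7,14]:

$$\frac{f_V^\perp}{f_V}=\frac{m_V}{2m}\left(1-\tfrac23\langle v^2\rangle\right),\qquad\langle\xi^2\rangle=\tfrac13\langle v^2\rangle,\qquad m\langle v^2\rangle=m_V-2m.$$

Together they add $(m_V-2m)/6$ to $\mathcal F$. Finally, we eliminate the pole mass in favor of $\hat m=\bar m(\hat m)$, using [15]

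$$m=\hat m\left[1+\tfrac43a+(13.443-1.041n_l)a^2\right].$$

With $L=\ln(\mu_0^2/\hat m^2)$ and $a_0=a(\mu_0)$, the result is

$$\mathcal F(\mu_0^2)=\frac{m_V}6+\hat m\left[\frac23+a_0r_1+a_0^2(r_2+br_1L)\right],\tag{11}$$

$$r_1=0.2735-0.9242L,\qquad r_2=d_2L^2-(4.991-0.126n_l)L+9.64+0.046n_l.$$

The $n_l$ term in the constant arises as $0.740-0.694$. This near cancellation is expected, since the pole-mass renormalon must drop out once the $v^2$ term is included. Equation (11) contains no NRQCD matrix element.

**Bounds.** By Eq. (3), the ratio $\mathcal F(\mu_0^2)/N(\mu_0)$ equals $\langle T_0\rangle$, where $T_0$ is Eq. (4) at $Q=\mu=\mu_0$. We make one assumption about the LCDA.

> **(M)** The function $\phi(x,\mu_0)/(x\bar x)$ is nonnegative and does not increase with $|\xi|$.

The assumption holds for the Gaussian model of Ref. [5] and for the lattice $\eta_c$ distribution, $\phi\propto(x\bar x)^{2.2}$ [16]. It also holds for the one-loop NRQCD distribution [12] at $\xi\neq0$ when $\ell=\ln(\mu_0^2/m^2)\ge1$. In that case

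$$\frac{\phi}{x\bar x}\propto\frac{\ell-1-2\ln|\xi|}{|\xi|(1+|\xi|)}+\frac1{\xi^2}.$$

Define the truncated distributions

$$\phi_y=\frac{4x\bar x\,\theta(y-|\xi|)}{y-y^3/3},\qquad0<y\le1,$$

together with their limit $\phi_0=\delta(x-\frac12)$.

**Proposition.** *Let $Q^2>0$, $0<\sigma\le0.3$, $a_0<1$ and $a(\sigma^{-2}+6)<3$. Consider all LCDAs that satisfy (M) and have a given $\langle T_0\rangle$. The amplitude defined by Eqs. (5) and (7) is smallest for the LCDA of the form $(1-\omega)\phi_0+\omega\phi_1$. It is largest for the LCDA of the form $\phi_y$.*

*Proof.* Put $z=\xi^2$. Then $T_0=t(z)/(1-z)$. Up to a positive factor and an additive constant, $\mathcal F=\langle K\rangle$, with

$$K=\frac{\chi(z)}{1-z},\qquad\chi=\left(1-a+\frac a3\partial_\sigma^2\right)\left(e^{\Delta_2}u\right).$$

All Taylor coefficients of $\ln\bar x=-\ln2+\ln(1-\xi)$ are negative. Hence $t$ has positive Taylor coefficients in $z$.

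For $j\ge1$, the coefficient of $z^j$ in $e^{\Delta_2}u$ is $-h_j$, where

$$h_j=2^{1-\sigma}e^{\Delta_2}\,\frac{\sigma(1-\sigma)\cdots(2j-1-\sigma)}{(2j)!}>0.$$

Since $\Delta_2$ is convex in $\sigma$,

$$\frac{\partial_\sigma^2h_j}{h_j}\ge\partial_\sigma^2\ln h_j\ge-\frac1{\sigma^2}-\sum_{i\ge1}\frac1{(i-\sigma)^2}>-\frac1{\sigma^2}-3.$$

The condition on $a$ then makes every nonconstant Taylor coefficient of $\chi$ negative, so $\chi''\le0$. Also $\chi(1)=0$, because $u$ vanishes at $x=0,1$ for every $\sigma>0$. Consider

$$\frac{dK}{dT_0}=\frac{\chi+(1-z)\chi'}{t+(1-z)t'}.$$

The numerator is nonnegative by concavity, and its derivative is $(1-z)\chi''\le0$. The denominator is positive, and its derivative is $(1-z)t''\ge0$. Thus $K$ is an increasing, concave function of $T_0$.

Next consider the curve $y\mapsto(\langle T_0\rangle_y,\langle K\rangle_y)$, with averages taken over $\phi_y$. Its slope is

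$$\rho=\frac{K(y)-\langle K\rangle_y}{T_0(y)-\langle T_0\rangle_y},$$

where $K(y)$ and $T_0(y)$ are the values at $\xi=y$. This is a weighted mean of slopes of chords ending at $y$, so $\rho\ge dK/dT_0$ there. Differentiating gives

$$\frac{d\rho}{dy}=\frac{K'(y)-\rho\,T_0'(y)}{T_0(y)-\langle T_0\rangle_y}\le0,$$

and the curve is concave.

By (M), $\phi/(x\bar x)$ is a positive superposition of step functions, so $\phi$ is a convex combination of the $\phi_y$. The point $(\langle T_0\rangle,\langle K\rangle)$ therefore lies below the curve and above the chord that joins its ends. These boundaries are attained by the two stated families. ∎

The convex-hull step is the classical method of the moment problem [17]. The required averages are elementary. With $x_y=(1-y)/2$,

$$\left\langle\frac u{4x\bar x}\right\rangle_y=\frac{\frac2{1+\sigma}\left[(1-x_y)^{1+\sigma}-x_y^{1+\sigma}\right]-y}{y-y^3/3},\qquad
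\langle T_0\rangle_y=\frac{(1-a_0)y+\frac23a_0\int_{x_y}^{1-x_y}\ln^2x\,dx}{y-y^3/3}.\tag{12}$$

### B. Gluonic-production amplitude

Integrating out the top quark gives [18]

$$\mathcal L=\kappa_t(\sqrt2G_F)^{1/2}H\left[\frac a{12}G^A_{\mu\nu}G^{A\mu\nu}-\frac{a^2}9\left(\frac52-3\ln\frac{\mu^2}{m_t^2}\right)m\bar QQ\right].\tag{13}$$

This interaction is known to affect the inclusive decay $H\to Q\bar Q$ at order $\alpha_s^2$ [19]. The $V\gamma g^*g^*$ amplitude that we need also appears in radiative quarkonium decay [20]. We work at leading order in $v$, in $4-2\epsilon$ dimensions.

Let the quark and antiquark each have momentum $p$, and let the photon have momentum $k$. Set $q=2p+k$, $w=p\cdot k$ and $s=q^2=4m^2+4w$. For gluon momenta $k_1+k_2=q$, define

$$G_i=k_i^2,\qquad D_i=(k_i-p)^2-m^2,\qquad D_\pm=D_1\pm D_2,\qquad G_\pm=G_1\pm G_2,\qquad\eta=\frac{D_-}{2w}.$$

The denominators satisfy $G_+-D_+=2w+4m^2\equiv\Sigma$.

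Let $\varepsilon$ and $e$ be the transverse polarizations of the photon and of $V$. Write $\tilde r=\gamma\cdot r$ and $S(r)=(\tilde r+m)/(r^2-m^2)$. The three positions of the photon on the quark line give

$$\begin{aligned}X_{\mu\nu}={\rm Tr}\big\{\big[&\tilde\varepsilon S(p+k)\gamma_\mu S(k_2-p)\gamma_\nu+\gamma_\mu S(p-k_1)\tilde\varepsilon S(k_2-p)\gamma_\nu\\&+\gamma_\mu S(p-k_1)\gamma_\nu S(-p-k)\tilde\varepsilon\big]\,\tilde e(\tilde p+m)\big\}.\end{aligned}$$

The corresponding trace for the tree-level direct amplitude is $-4\varepsilon\cdot e$.

The Ward identities allow us to replace the vertex $k_1\cdot k_2\,g^{\mu\nu}-k_2^\mu k_1^\nu$ by $\frac12(s-G_+)g^{\mu\nu}-q^\mu q^\nu$. Collecting couplings and the color factor, the ratio of the loop to the tree-level direct amplitude is $\kappa_ta^2C_FR/12$, where

$$R=\frac1{4m\,\varepsilon\cdot e}\int\frac{\frac12(s-G_+)X^\mu{}_\mu-X_{qq}}{G_1G_2}.\tag{14}$$

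Here $X_{qq}=q^\mu q^\nu X_{\mu\nu}$. The measure is $d^{4-2\epsilon}k_1/(i\pi^{2-\epsilon})$, with $\overline{\rm MS}$ normalization.

We average over the direction of the transverse loop momentum, whose Minkowski square is

$$k_\perp^2=m^2+\tfrac12D_+-\tfrac12\eta G_-+\tfrac14s\eta^2.$$

In units of $4m\,\varepsilon\cdot e$, the traces are as follows.

| Diagram | $X^\mu{}_\mu$ | $X_{qq}$ |
|---|---|---|
| first | $[(1-\epsilon)\eta-2+\epsilon]/D_2$ | $[\frac12s\eta-2m^2-G_-]/D_2$ |
| second | $[2\epsilon w+(1-\epsilon)D_+-2k_\perp^2]/(D_1D_2)$ | $[\frac12sD_+-sk_\perp^2+4m^2w]/(D_1D_2)$ |

The third diagram follows from the first by $1\leftrightarrow2$. We have set $\epsilon=0$ in $X_{qq}$, whose integral is finite. The sums are $\mathcal T/(D_1D_2)$ and $\mathcal U/(D_1D_2)$, with

$$\mathcal T=2\epsilon w(1-\eta^2)-2m^2(1+\eta^2)-2D_++\eta G_-,$$

$$\mathcal U=m^2(2\eta G_--4m^2-s\eta^2-2D_+).$$

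As gauge invariance requires, $\mathcal T$ vanishes at $k_1=0$, and $\mathcal U$ vanishes whenever $k_1\propto q$.

Using the symmetry under $1\leftrightarrow2$, Eq. (14) becomes

$$R=\int\frac{D_-G_--4m^2w-(s-2m^2)D_+}{G_1G_2D_1D_2}-\int\frac{\mathcal T}{G_1D_1D_2}.\tag{15}$$

Define the triangles $C_G=\int1/(G_1G_2D_1)$ and $C_D=\int1/(G_1D_1D_2)$. The linear relation among the denominators reduces the box to $2(C_D-C_G)/\Sigma$. For $j=0,1$, define the bubbles

$$B_j(r^2)=\int_0^1dx\,\bar x^{\,j}\left[\frac1\epsilon-\ln\frac{xm^2-x\bar xr^2}{\mu^2}\right].$$

Write $B_j$ for the value at $r^2=m^2$ and $B_j'$ for the value at $r^2=m^2+2w$. Shifting the loop momentum gives

$$\int\frac\eta{G_1D_1}=-B_1,\qquad\int\frac\eta{G_1D_2}=-B_1',\qquad\int\frac\eta{D_1D_2}=0.$$

In the last integral of Eq. (15), substitute $G_-=2G_1-\Sigma-D_+$. The result, exact in $m^2/s$, is

$$R=-\frac{s^2}\Sigma C_G+\frac{4m^2(2m^2-w)}\Sigma C_D+3B_0+B_0'-B_1-B_1'+\frac{m^2}w\left(2B_0'-2B_0+B_1-B_1'\right).\tag{16}$$

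The pole $3/\epsilon$ is removed by the mixing of the two operators in Eq. (13). The accompanying $3\ln\mu^2$ cancels the logarithm in that equation, which checks the sign and normalization.

For $|s|\gg m^2$, the terms with a factor $m^2$ drop out. With $\Lambda=\ln(-s/m^2)$, one Feynman-parameter integration gives

$$sC_G=\int_0^1\frac{dx}{1-x/2}\left[\Lambda+\ln\frac{2\bar x(1-x/2)^2}{x^3}\right]=2\Lambda\ln2+\frac{\pi^2}3-3\ln^22.$$

With $\ell=\ln(\mu^2/m^2)$, the subtracted bubbles are

$$B_0=2+\ell,\qquad B_1=\tfrac12(3+\ell),\qquad B_0'=2B_1'=2+\ell-\Lambda+\ln2.$$

Adding the contact term of Eq. (13), we find that $\beta_V^t$ is given by Eq. (2) with $\mathcal F$ replaced by

$$\mathcal F_t=\frac{a^2m}9\left[3\ln\frac{m_t^2}{m^2}-\left(\frac12+4\ln2\right)\Lambda+8+\frac{\ln2}2+6\ln^22-\frac{2\pi^2}3\right].\tag{17}$$

This amplitude is of the same power as the direct one. It contains no double logarithm, and the net coefficient of $\ln(1/m^2)$ in the bracket is only $\frac52-4\ln2=-0.27$.

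### C. Numerical results

We use $m_H=125.2$ GeV and $\alpha_s(m_Z)=0.1180(9)$, so that $\alpha_s(m_H)=0.1126$. Quark masses are evolved at four loops and $f_V^\perp$ at two loops.

For the $J/\psi$ we take the lattice result $f_V^\perp(2\ {\rm GeV})/f_V=0.9569(52)$ [21]. For the $\Upsilon$ we use $f_V^\perp(m)/f_V=1-\langle v^2\rangle/6$ with the one-loop pole mass. This evolves to 0.945 at 10 GeV, and we assign it a 2% error. The same prescription gives 0.948 for the $J/\psi$ at 2 GeV, within 1% of the lattice value.

**Table I.** Inputs and intermediate results. Dimensionful quantities are in GeV.

| $V$ | $n_l$ | $\mu_0$ | $\alpha_s(\mu_0)$ | $\hat m$ | $\bar m(\mu_0)$ | $N(\mu_0)$ | $\mathcal F(\mu_0^2)$ | $\sigma$ | $N(m_H)/N(\mu_0)$ |
|---|---|---|---|---|---|---|---|---|---|
| $J/\psi$ | 3 | 3 | 0.2535 | 1.273 | 0.985 | 0.907 | 1.235 | 0.282 | 0.522 |
| $\Upsilon$ | 4 | 10 | 0.1782 | 4.183 | 3.638 | 3.44 | 4.060 | 0.162 | 0.697 |

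The conditions of the Proposition hold in both cases. Equation (12) fixes the extremal LCDAs, and Eqs. (5) and (7) give the bounds in Table II.

We reach the physical point by continuing the hard scale to $Q^2=-m_H^2-i0$, as in Ref. [22]. There $a=0.0341+0.0077i$. The parameter $\sigma$ increases by $0.009-0.077i$, and $N$ is multiplied by $0.979e^{0.170i}$. The bounds are proved only at spacelike $Q$. We continue both extremal solutions and use their spread as the error at the physical point.

**Table II.** Extremal solutions. The amplitudes are in GeV.

| $V$ | LCDA | $\mathcal I$ | $\mathcal F(+m_H^2)$ | $\mathcal F(-m_H^2-i0)$ |
|---|---|---|---|---|
| $J/\psi$, lower | $\omega=0.701$ | 1.396 | 0.665 | $0.651e^{0.163i}$ |
| $J/\psi$, upper | $y=0.906$ | 1.437 | 0.683 | $0.670e^{0.162i}$ |
| $\Upsilon$, lower | $\omega=0.387$ | 1.250 | 2.98 | $2.93e^{0.148i}$ |
| $\Upsilon$, upper | $y=0.721$ | 1.279 | 3.04 | $2.99e^{0.143i}$ |

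Assumption (M) is needed for the narrow window. Positivity alone would give only the lower bound $\mathcal F(+m_H^2)\ge0.54$ GeV for the $J/\psi$.

The remaining uncertainties are estimates, not bounds. A relative change in $\mathcal F(\mu_0^2)$ enters the final amplitude with weight 0.6 for the $J/\psi$ and 0.75 for the $\Upsilon$. We assign the following relative errors.

- **Three-loop terms in Eq. (11):** $50a_0^3$. This exceeds the effect of varying the renormalization scale from $\hat m$ to $2\mu_0$, which is 2.1% for the $J/\psi$ and 0.5% for the $\Upsilon$.
- **Relativistic terms in Eq. (11):** $C_Fa_0v^2$ and $v^4/3$, with $v^2=0.3$ for the $J/\psi$ and $0.1$ for the $\Upsilon$.
- **Two-loop terms in Eq. (4):** $C_FC_Aa^2$, independently at $\mu_0$ and $m_H$. These cancel in the limit of no evolution, where our result reduces to Eq. (11).

**Table III.** Uncertainties in $|\mathcal F|$, in percent, added in quadrature.

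| Source | $J/\psi$ | $\Upsilon$ |
|---|---|---|
| $\alpha_s^3$ terms and $d_0$ | 1.6 | 0.7 |
| $\alpha_sv^2$ and $v^4$ terms | 2.6 | 0.6 |
| Two-loop hard kernel | 1.7 | 1.1 |
| LCDA shape | 1.4 | 1.0 |
| Inputs and power corrections | 1.1 | 0.8 |
| Total | 3.9 | 1.9 |

Replacing $C_F$ by $C_A$ in the $\alpha_sv^2$ estimate would raise the $J/\psi$ total to 5.6%. Electroweak corrections are not included.

With $f_{J/\psi}=403.3(5.1)$ MeV and $f_\Upsilon=684.4(4.6)$ MeV [5], our main results are

$$\beta_{J/\psi}=(0.77\pm0.03)+(0.126\pm0.007)i,\qquad\beta_\Upsilon=(2.93\pm0.06)+(0.43\pm0.02)i.\tag{18}$$

The resummed one-loop values in the addendum to Ref. [6] are

$$\beta_{J/\psi}=0.659(85)+0.073(35)i,\qquad\beta_\Upsilon=2.962(78)+0.332(79)i.$$

Our real part for the $J/\psi$ is 17% larger and about three times more precise. The errors of the imaginary parts are four to five times smaller.

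Reference [10] finds a direct width of $6.46(40)\times10^{-11}$ GeV for the $J/\psi$. With the value of $\alpha$ used there, Eq. (18) gives $6.5\times10^{-11}$ GeV. The 3% amplitude error of that fixed-order calculation makes no allowance for relativistic corrections. Our result includes the order-$v^2$ correction and the collinear resummation, and its error allows for higher orders in $v$.

For the gluonic amplitude we take $m=m_V/2$, $m_t=173$ GeV and $a=a(m_H)$. Equation (17) gives

$$\beta^t_{J/\psi}\approx0.001+0.003i,\qquad\beta^t_\Upsilon\approx0.003+0.007i.\tag{19}$$

The choice of scales makes these values uncertain by about a factor of two. They lie below the errors in Eq. (18).

## III. EXPERIMENTAL PERSPECTIVES

We keep the indirect amplitudes of Ref. [6], $\alpha_{J/\psi}=11.71(17)$ and $\alpha_\Upsilon=3.283(36)$, and the total Higgs width used there. In the SM,

$$\Gamma(H\to J/\psi\,\gamma)=(1.20\pm0.04)\times10^{-8}\ {\rm GeV},\qquad{\rm BR}=(2.93\pm0.15)\times10^{-6}.$$

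The charm coupling lowers the rate by 12.7%, compared with 10.9% in Ref. [6]. The direct amplitude now contributes a 4% error to an extracted $\kappa_c$.

The main theoretical error in $\kappa_c$, about $\pm0.2$, comes from $\alpha_{J/\psi}$. It can be reduced by normalizing to $H\to\gamma\gamma$ [5] and by improving the leptonic width. Rescaling the projection of Ref. [1] gives about 60 reconstructed events at $3000\ {\rm fb}^{-1}$. Even without background this corresponds to $\delta\kappa_c\approx0.9$, so the LHC measurement will be limited by statistics.

For the $\Upsilon$ we obtain $\Gamma=(3.1\pm0.5)\times10^{-11}$ GeV, compared with $2.13^{+0.82}_{-0.69}\times10^{-11}$ GeV in Ref. [6]. The real parts nearly cancel, and more than half of this rate comes from the imaginary part of the direct amplitude. A 1% electroweak shift in either amplitude would change the rate by about 8%.

## IV. CONCLUSIONS

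We have combined the two-loop direct amplitude for $H\to V\gamma$ with its order-$v^2$ correction and NLL evolution, without using NRQCD matrix elements. Under assumption (M), the remaining dependence on the shape of the LCDA is $\pm1.4\%$ for the $J/\psi$ and $\pm1.0\%$ for the $\Upsilon(1S)$. The estimated total QCD uncertainties are 4% and 2%.

We have also obtained the top-induced gluonic amplitude in closed form. It is less than 0.5% of the direct amplitude and does not obstruct the extraction of the Yukawa couplings.

The bounds require only one integral of the LCDA at a low scale. A lattice determination of that integral would replace Eq. (11) and remove the largest entry in Table III.

## References

[1] G. T. Bodwin, F. Petriello, S. Stoynev and M. Velasco, Phys. Rev. D **88**, 053003 (2013).

[2] W.-Y. Keung, Phys. Rev. D **27**, 2762 (1983).

[3] M. A. Shifman and M. I. Vysotsky, Nucl. Phys. B **186**, 475 (1981).

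[4] Y. Jia and D. Yang, Nucl. Phys. B **814**, 217 (2009).

[5] M. König and M. Neubert, JHEP **08**, 012 (2015).

[6] G. T. Bodwin, H. S. Chung, J.-H. Ee and J. Lee, Phys. Rev. D **95**, 054018 (2017); addendum, arXiv:1710.09872. Numerical values are quoted from the addendum.

[7] G. T. Bodwin, H. S. Chung, J.-H. Ee, J. Lee and F. Petriello, Phys. Rev. D **90**, 113010 (2014).

[8] N. Brambilla, H. S. Chung, W. K. Lai, V. Shtabovenko and A. Vairo, Phys. Rev. D **100**, 054038 (2019).

[9] Y. Jia, Z. Mo and J.-Y. Zhang, arXiv:2408.17448.

[10] Q.-S. Ran, X.-G. Wu, J. Yan, X.-C. Zheng and C.-X. Liu, arXiv:2603.05329. See also arXiv:2512.01211.

[11] L. Maxia, H.-S. Shao, L. Simon and G. Wang, arXiv:2606.28494.

[12] X.-P. Wang and D. Yang, JHEP **06**, 121 (2014).

[13] A. Czarnecki and K. Melnikov, Phys. Rev. Lett. **80**, 2531 (1998); M. Beneke, A. Signer and V. A. Smirnov, *ibid.* **80**, 2535 (1998).

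[14] M. Gremm and A. Kapustin, Phys. Lett. B **407**, 323 (1997).

[15] N. Gray, D. J. Broadhurst, W. Grafe and K. Schilcher, Z. Phys. C **48**, 673 (1990).

[16] B. Blossier, M. Mangin-Brinet, J. M. Morgado Chávez and T. San José, arXiv:2406.04668.

[17] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, 1966).

[18] K. G. Chetyrkin, B. A. Kniehl and M. Steinhauser, Nucl. Phys. B **510**, 61 (1998).

[19] S. A. Larin, T. van Ritbergen and J. A. M. Vermaseren, Phys. Lett. B **362**, 134 (1995).

[20] J. G. Körner, J. H. Kühn, M. Krammer and H. Schneider, Nucl. Phys. B **229**, 115 (1983).

[21] D. Hatton, C. T. H. Davies, G. P. Lepage and A. T. Lytle, Phys. Rev. D **102**, 094509 (2020).

[22] V. Ahrens, T. Becher, M. Neubert and L. L. Yang, Phys. Rev. D **79**, 033013 (2009).
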